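\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem*{main}{Main Theorem}
\newtheorem*{WY}{Theorem (Wang and Young)}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}

\title{Homoclinic tangencies and chaotic attractors in systems of four and more identical phase oscillators with global biharmonic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Identical globally coupled phase oscillators can be chaotic only if there are at least four of them and the coupling function has at least two harmonics. In the minimal system, chaos has so far been observed only numerically. We prove, without computer assistance, that this system has Smale horseshoes for an open set of parameters and chaotic attractors with SRB measures for a set of positive measure. The same holds for $N$ oscillators whenever $N$ is divisible by four or is sufficiently large. Moreover, one and the same biharmonic function produces a chaotic attractor for every $N$ divisible by four. This answers the question of Bick, Timme, Paulikat, Rathlev and Ashwin on a universal chaos function in its version for infinitely many $N$. The proof rests on a one-dimensional map that describes an alternation of heteroclinic jumps and delayed losses of stability.
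\end{abstract}

\section*{Introduction}

In the Kuramoto-type system
\begin{equation}\label{eq:N}
\dot\phi_n=\omega+\frac1N\sum_{m=1}^N g(\phi_n-\phi_m),\qquad n=1,\dots,N,
\end{equation}
all oscillators and all connections are the same, so any complexity must come from the function $g$. Two obstructions to chaos are well known. The phase differences obey a \emph{reduced system} of dimension $N-1$, which is at most planar for $N\le3$. If $g$ has a single harmonic, the Watanabe--Strogatz integrals \cite{WS93} make the dynamics effectively two-dimensional for every $N$. The first case left is $N=4$ with
\begin{equation}\label{eq:g}
g(\varphi)=-\sin(\varphi+\alpha)+r\sin(2\varphi+\beta).
\end{equation}

Numerical examples of chaos were first found for $N=5$ with two harmonics \cite{AOWT07} and for $N=4$ with four harmonics \cite{BTP11}. Arefev, Grines and Osipov \cite{AGO23} reached the minimal case. They located approximate heteroclinic cycles and computed positive Lyapunov exponents near them. Their evidence is numerical, and their algorithm tests only some of the conditions that guarantee a horseshoe near such a cycle.

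The closest rigorous result is due to Karatetskaia, Kazakov, Safonov and Turaev \cite{KKST24a,KKST24b}. They proved that for $N=4$ robust Lorenz-like attractors can be born from a triple instability of the splay state. As they point out, no function with only the first three harmonics satisfies their conditions. To our knowledge, no proof of chaos has been given for the coupling \eqref{eq:g}.

Larger ensembles raise a further difficulty. Bick et al.\ \cite{BTP11} observed that chaos for $N=4$ gives chaotic sets of four-cluster states for larger $N$, but that these sets may be unstable to the splitting of clusters. They asked whether attracting chaos exists for $N=6$ and $N\ge8$. They also asked whether there is a ``universal chaos function'' that produces chaotic attractors for all large $N$, or at least for infinitely many $N$.

By a \emph{chaotic attractor} we mean a compact asymptotically stable invariant set that carries an ergodic SRB measure with one positive Lyapunov exponent, one zero exponent, and all other exponents negative. Such a measure describes the time averages for a set of initial conditions of positive volume \cite{PS89}. Sets of parameters are measured by outer Lebesgue measure.

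\begin{main}
There are an open set $\mathcal U$ of parameters $(\alpha,\beta,r)$ and an integer $N_0\geq 4$ with the following properties. Let $N$ be divisible by $4$, or let $N\ge N_0$.
\begin{enumerate}
\item For all parameters in $\mathcal U$, the reduced system of \eqref{eq:N}, \eqref{eq:g} has a Smale horseshoe in an invariant three-dimensional torus. In particular, its topological entropy is positive.
\item For all parameters in a set $\mathcal A_N\subset\mathcal U$ of positive measure, the reduced system has a chaotic attractor in its full $(N-1)$-dimensional phase space.
\item The sets $\mathcal A_4,\mathcal A_8,\mathcal A_{12},\dots$ can be taken equal to each other.
\end{enumerate}
The set $\mathcal U$ can be chosen arbitrarily close to $\alpha=-\pi$, $\beta=-\pi/2$, $r=\infty$.
\end{main}

The case $N=4$ is optimal both in the number of oscillators and in the number of harmonics. Part 2 settles the first question of \cite{BTP11} for all but finitely many $N$. Part 3 settles the second one in its version for infinitely many $N$.

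Our mechanism of chaos differs from those of \cite{AGO23,KKST24a}. It uses the delayed loss of stability described by the classical entry--exit function (see \cite{DS16,HR21}). For an earlier proof of chaotic attractors in a slow-fast system by reduction to a one-dimensional map, see \cite{GWY06}. Our last step, from a homoclinic tangency to an attractor, is an application of the theorem of Wang and Young \cite{WY01}, which builds on \cite{BC91,MV93}.

Section~\ref{sec:sys} derives a quadratic limit of the system near the splay state. Section~\ref{sec:het} studies its heteroclinic connections and the one-dimensional map that they generate. Section~\ref{sec:chaos} passes from this map to homoclinic tangencies and then to attractors of \eqref{eq:N}. The Appendix proves the entry--exit lemma in the form that we need.

\section{The system, its symmetries and a scaling limit}\label{sec:sys}

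Write $g=g_1+g_2$, where $g_k(\varphi)=a_k\sin k\varphi+b_k\cos k\varphi$ and
\[
a_1=-\cos\alpha,\qquad b_1=-\sin\alpha,\qquad a_2=r\cos\beta,\qquad b_2=r\sin\beta .
\]
For $N=4$ we use the coordinates
\[
\phi_1=\Theta-U,\quad \phi_2=\Theta+\tfrac\pi2+Y-V,\quad \phi_3=\Theta+\pi+U,\quad \phi_4=\Theta+\tfrac{3\pi}2+Y+V .
\]
The variables $(U,V,Y)$ determine the phase differences, and their origin is the splay state. The cyclic symmetry $T:(\phi_1,\dots,\phi_4)\mapsto(\phi_2,\phi_3,\phi_4,\phi_1+2\pi)$ acts as $(U,V,Y)\mapsto(V,-U,-Y)$.

Summing over the pairs $\{1,3\}$ and $\{2,4\}$ gives
\[
\tfrac14\sum_m g(\Theta+\varphi-\phi_m)=\tfrac12\bigl[g_1'(\varphi)\sin U+g_1(\varphi-Y)\sin V+g_2(\varphi)\cos2U-g_2(\varphi-Y)\cos2V\bigr].
\]
Evaluating this expression at the four phases, we obtain
\begin{equation}\label{eq:exact}
\begin{aligned}
2\dot U={}&-\cos U\,\bigl[a_1\sin U+(b_1\cos Y-a_1\sin Y)\sin V\bigr]\\
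&+\sin2U\,\bigl[a_2(\cos2U-\cos2Y\cos2V)-b_2\sin2Y\cos2V\bigr],\\
2\dot Y={}&-2a_2\sin2Y\cos2U\cos2V+b_2(\sin^22U-\sin^22V)\\
&+2a_1\cos Y\sin U\sin V+b_1(\sin^2V-\sin^2U).
\end{aligned}
\end{equation}
The equation for $V$ is obtained from that for $U$ by applying $T$.

Introduce new parameters
\[
b=\frac{b_1}{a_1},\qquad \mu=-\frac{4a_2}{a_1},\qquad \eps=-\frac{a_1}{4b_2}.
\]
The octant $b,\mu,\eps>0$ corresponds diffeomorphically to the region $\alpha,\beta\in(-\pi,-\pi/2)$, $r>0$, by the formulas
\begin{equation}\label{eq:par}
\alpha=-\pi+\arctan b,\qquad \beta=-\frac\pi2-\arctan(\mu\eps),\qquad r=\frac{\sqrt{1+\mu^2\eps^2}}{4\eps\sqrt{1+b^2}} .
\end{equation}
In this region $a_1>0$. Put $(U,V,Y)=\eps(u,-v,c)$ and take $a_1t/2$ as the new time. Then \eqref{eq:exact} becomes a vector field that is analytic in $\eps$ up to and including $\eps=0$. At $\eps=0$ it is the \emph{limit system}
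\begin{equation}\label{eq:lim}
\dot u=(c-1)u+bv,\qquad \dot v=-(c+1)v-bu,\qquad \dot c=\mu c-u^2+v^2 .
\end{equation}
This is a quadratic truncation of the $\mathbb Z_4$ normal form of \cite{KKST24b}, in a degenerate case that the theorems of that paper exclude.

The symmetry is now $T(u,v,c)=(-v,u,-c)$. In polar coordinates $u+iv=\rho e^{i\vartheta}$ it adds $\pi/2$ to $\vartheta$ and changes the sign of $c$, and the limit system reads
\begin{equation}\label{eq:polar}
\dot\rho=\rho(c\cos2\vartheta-1),\qquad \dot\vartheta=-b-c\sin2\vartheta,\qquad \dot c=\mu c-\rho^2\cos2\vartheta .
\end{equation}
We shall choose the small parameters in the order $b$, $\mu$, $\eps$, and choose $N_0$ last.

\section{Heteroclinic connections and the one-dimensional map}\label{sec:het}

\subsection{Definition of the map}

Let $\mu=0$ and $b\ge0$. The $c$-axis consists of equilibria, with transversal eigenvalues $-1\pm\kappa_b(c)$, where
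\[
\kappa_b(c)=\sqrt{c^2-b^2}.
\]
The axis is normally attracting for $|c|<c_*:=\sqrt{1+b^2}$ and is of saddle type for $|c|>c_*$. For $c>b$ the \emph{leading direction}, which belongs to the eigenvalue $-1+\kappa_b(c)$, has the angle
\[
\vartheta_b(c)=-\tfrac12\arcsin(b/c)\pmod\pi .
\]
For $c<-b$ the leading direction is obtained by applying $T$.

For $y>c_*$ let $\Gamma_y$ be the unstable separatrix of $(0,0,y)$ that starts into the half-space $u>0$. It depends smoothly on $(y,b)$. If it ends on the axis, denote its end by $(0,0,L_b(y))$. For $b=0$ it is the half-circle
\begin{equation}\label{eq:circle}
u=(y-1)\sech\bigl((y-1)t\bigr),\qquad v=0,\qquad c=1-(y-1)\tanh\bigl((y-1)t\bigr),
\end{equation}
so $L_0(y)=2-y$.

We call $y$ \emph{regular} if $b<|L_b(y)|<c_*$ and $\Gamma_y$ arrives at its end along the leading direction. In that case there is a unique $j\bmod4$ such that, along $T^j\Gamma_y$, we have $c\to|L_b(y)|$ and $\vartheta\to\vartheta_b(|L_b(y)|)$ modulo $2\pi$. Regularity is an open condition on $(y,b)$, because the curve $\{\rho=0,\ \vartheta=\vartheta_b(c),\ b<c<c_*\}$ is normally attracting for \eqref{eq:polar}.

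For small $\mu>0$, an orbit that lands near $c=x\in(b,c_*)$ drifts along the axis with $\dot c\approx\mu c$, while $\log\rho$ changes at the rate $\kappa_b(c)-1$. It should therefore leave the axis near the point $E_b(x)>c_*$ given by
\begin{equation}\label{eq:E}
\Phi_b(E_b(x))=\Phi_b(x),\qquad \Phi_b(c)=\int_{c_*}^c\frac{\kappa_b(s)-1}{s}\,ds .
\end{equation}
This motivates the definition
\[
F_b(y)=E_b\bigl(|L_b(y)|\bigr).
\]
Its precise relation to the flow is the content of Lemma~\ref{lem:pass} below.

For $b=0$ we have $\Phi_0(c)=c-1-\log c$, and the graph of $E_0$ is parametrized by
\[
x=\frac{S}{e^S-1},\qquad E_0(x)=x+S,\qquad S>0 .
\]
As $S$ grows, $x$ decreases from $1$ to $0$, while $x+E_0(x)=S\coth(S/2)$ increases from $2$ with positive derivative. Hence $E_0$ maps $(0,1)$ onto $(1,\infty)$, with $E_0'<-1$ and $E_0(x)>2-x$. The map $F_0(y)=E_0(|y-2|)$ thus has two expanding branches, each onto $(1,\infty)$.
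\begin{itemize}
\item On $(1,2)$ it is increasing, and $F_0(y)>y$.
\item On $(2,3)$ it is decreasing. It has the fixed point $y_*(0)=1+\coth1\approx2.31$, which corresponds to $S=2$.
\end{itemize}

\subsection{The map for small $b$}

The main point of the next lemma is that a quadratic fold appears near $y=3$ as soon as $b>0$. In this section ``smooth'' means $C^k$ with an arbitrarily large fixed $k$.

\begin{lemma}\label{lem:map}
The following holds for all sufficiently small $b>0$.
\begin{enumerate}
\item[(a)] All points of a given compact set $I\subset(1,2)\cup(2,3)$ are regular, and $F_b(y)$ is smooth in $(y,b)$ on $I$ up to $b=0$. On $I\cap(2,3)$ we have $j=1$.
\item[(b)] There is $\bar d>0$, independent of $b$, such that the points $c_*+d$ with $0<d\le\bar d$ are regular and
\[
F_b(c_*+d)=c_*+d+d^2K(d,b).
\]
The function $K$ is smooth up to $d=0$ and $b=0$, and $K(0,0)=2/3$.
\item[(c)] The points $3+bs$ with $|s|\le1$ are regular and
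\[
F_b(3+bs)=c_*+b\,\mathcal R(s,b).
\]
The function $\mathcal R$ is smooth up to $b=0$, and $\mathcal R(s,0)=\sqrt{s^2+\pi^2/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The half-circles \eqref{eq:circle} with $y\in I$ end on the normally attracting part of the axis. So $L_b(y)$ is smooth near $b=0$, and $\Gamma_y$ depends continuously on $b$, uniformly in time. For $y\in(1,2)$ the half-circle arrives along the leading direction, and this persists.

Let $y\in(2,3)$ and $b>0$. The angle on $\Gamma_y$ starts from $\vartheta_b(y)<0$. It stays negative, since $\dot\vartheta=-b$ at $\vartheta=0$. There is a time $t_0$ such that, for all small $b$, the angle is close to $0$ for $t\le t_0$ and $c(t)<-b$ for $t\ge t_0$. At $\vartheta=-3\pi/4$ and $c<-b$ we have $\dot\vartheta=-b-c>0$. Hence $\vartheta$ remains in $(-3\pi/4,0)$. It converges to a zero of $b+L_b(y)\sin2\vartheta$, and the only zero in $[-3\pi/4,0]$ is $\vartheta_b(|L_b(y)|)-\pi/2$. Thus $y$ is regular and $j=1$.

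(b) At the point $O=(0,0,1)$ and $b=0$, the variables $(u,c,b)$ are central and $v$ has the eigenvalue $-2$. There is a smooth centre manifold, together with a smooth projection $\Pi$ onto it along the strong stable leaves, which commutes with the flow \cite[Ch.~5]{SSTC98}. We choose the manifold invariant under $(u,v)\mapsto(-u,-v)$ and $(v,b)\mapsto(-v,-b)$. It then has the form $v=u\,h(u,c,b)$, with $h$ even in $u$ and odd in $b$.

In the half-plane $u>0$ we divide the restricted vector field by $u$ and get
\begin{equation}\label{eq:cm}
u'=c-1+bh,\qquad c'=-u(1-h^2).
\end{equation}
At $u=0$ the first right-hand side is the eigenvalue $\kappa_b(c)-1$. So $(0,c_*)$ is an equilibrium of \eqref{eq:cm}. Its linearization has zero diagonal, and for $b=0$ the flow is a rigid rotation.

Put $u=R\sin\chi$ and $c=c_*+R\cos\chi$. The system is smooth up to $R=0$, with $\chi'=1+O(b)$ and $R'=R\cdot O(b)$. The orbit through $(R,\chi)$, $0\le\chi<\pi$, therefore reaches the axis at
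\begin{equation}\label{eq:land}
c=c_*-R\,m(R,\chi,b),\qquad m(R,\chi,0)=m(0,0,b)=1,
\end{equation}
where $m$ is smooth. The corresponding orbit of \eqref{eq:lim} arrives along the leading direction, since the centre manifold is tangent to it.

The function $\Phi_b$ has a nondegenerate minimum at $c_*$. Hence
\begin{equation}\label{eq:Eloc}
E_b(c_*-e)=c_*+e+O(e^2),
\end{equation}
smoothly in $(e,b)$. Taking $R=d$, $\chi=0$ in \eqref{eq:land} and using \eqref{eq:Eloc}, we obtain the formula in (b). The expansion $\Phi_0(1+e)=e^2/2-e^3/3+\dots$ gives $K(0,0)=2/3$.

(c) Consider $T\Gamma_y$ for $y$ near $3$, with time normalized by $c(0)=1$ on $\Gamma_y$. Fix a large $t_0$ and let $(u_0,c_0)(y,b)$ be the projection $\Pi$ of the point $T\Gamma_y(t_0)$. For $b=0$ this orbit lies in the strong stable leaf of $(0,0,y-2)$, so $(u_0,c_0)(y,0)=(0,y-2)$.

We compute $\partial_b(u_0,c_0)$ at $y=3$, $b=0$. By the symmetry $(v,b)\mapsto(-v,-b)$, the derivative $\partial_b\Gamma_3$ has the form $(0,W(t),0)$. Here
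\[
\dot W=-(c+1)W-u,\qquad W(-\infty)=0,\qquad u=2\sech2t,\qquad c=1-2\tanh2t .
\]
The function $(1+e^{-4t})^{-1}$ is an integrating factor. Its even part is $1/2$, so
\[
W(+\infty)=-\int_{-\infty}^{\infty}\frac{2\sech2t}{1+e^{-4t}}\,dt=-\int_{-\infty}^{\infty}\sech2t\,dt=-\frac\pi2 .
\]

The vector $\partial_b\Pi(T\Gamma_3(t))$ solves the variational equation at $O$ on the centre manifold. At $O$ and $b=0$, both the linear part of the restricted field and its $b$-derivative vanish. So this vector does not depend on $t$, and we may evaluate it as $t\to\infty$. The derivative of $\Pi$ at $O$ is the projection along the $v$-axis, and $\Pi(O)=O$ for all $b$. Since $T(0,W,0)=(-W,0,0)$, we get $\partial_b(u_0,c_0)=(\pi/2,0)$.

As $c_*=1+O(b^2)$, for $y=3+bs$ we have
\[
(u_0,\,c_0-c_*)=b\,\bigl(\tfrac\pi2+O(b),\ s+O(b)\bigr),
\]
smoothly in $(s,b)$. Thus $\chi$ and $R/b=\sqrt{s^2+\pi^2/4}+O(b)$ are smooth in $(s,b)$. An orbit and its projection have the same end, so \eqref{eq:land} and \eqref{eq:Eloc} give the formula in (c). Finally, the orbit approaches its projection at least as fast as $e^{-t}$, while the projection approaches its end at a rate $O(b)$. Hence the orbit arrives along the leading direction.
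\end{proof}

\subsection{Homoclinic orbits of the map}

By Lemma~\ref{lem:map}(a), the fixed point $y_*(0)$ continues to a regular fixed point $y_*(b)$ with $F_b'(y_*)<-1$. We call $z\ne y_*$ a \emph{homoclinic point of length $M$} if the points $z,F_b(z),\dots,F_b^{M-1}(z)$ are regular and $F_b^M(z)=y_*$. Near such a point we put
\[
D(s,b)=F_b^M(s)-y_*(b).
\]

\begin{prop}\label{prop:1d}
\begin{enumerate}
\item[(a)] For every small $b>0$, each neighbourhood of $y_*(b)$ contains a homoclinic point with $\partial_sD\ne0$.
\item[(b)] There is a sequence of positive values $b^{(n)}\to0$ such that, for $b=b^{(n)}$, each neighbourhood of $y_*(b)$ contains a homoclinic point with
\[
\partial_sD=0,\qquad \partial_s^2D\ne0,\qquad \partial_bD\ne0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $J=[3/2,7/2]$. The inverse of the decreasing branch of $F_0$ maps $J$ into $(2,3)$ and is a contraction. The same holds for the corresponding inverse branch $H_b$ of $F_b$ when $b$ is small. So for every $y\in J$ the points $H_b^l(y)$, $l\ge1$, are regular and non-critical, and they converge to $y_*(b)$.

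(a) The point $4-y_*(0)\in J\cap(1,2)$ is a non-critical preimage of $y_*(0)$ under $F_0$. It persists for small $b$, and we apply $H_b^l$ to it.

(b) Put $f_b(d)=d+d^2K(d,b)$. Decrease $\bar d$ and choose $b^+>0$ so that, for $0\le d\le\bar d$ and $0\le b\le b^+$,
\[
f_b''>0,\qquad K\ge\tfrac12,\qquad \bar d\,|\partial_bK|\le\tfrac14 .
\]
The preimages of $y_*(0)$ under the increasing branch of $F_0$ converge to $1$. Fix one of them in $(1,1+\bar d)$, say of order $m$. After decreasing $b^+$, it continues to a point $c_*+\hat d(b)$, where $\hat d:[0,b^+]\to(0,\bar d)$ is smooth. At this point $F_b^m=y_*(b)$ and $(F_b^m)'\ne0$.

By Lemma~\ref{lem:map}(c), $F_b$ has a nondegenerate minimum at a point $y_c(b)\in J$ near $3$. The critical value is $c_*+d_0(b)$, where $d_0$ is smooth, $d_0(0)=0$ and $d_0'(0)=\pi/2$.

The function $f_b^{-n}(\hat d(b))$ is continuous and positive on $[0,b^+]$. It tends to $0$ uniformly as $n\to\infty$, because $f_b(d)\ge d+d^2/2$. By the intermediate value theorem, for every large $n$ it equals $d_0(b)$ at some $b=b^{(n)}>0$, and $b^{(n)}\to0$. Writing $d_i(b)=f_b^i(d_0(b))$, we have $d_n=\hat d$ at $b=b^{(n)}$.

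We claim that this zero of $d_n-\hat d$ is simple for large $n$. Let $P_i=(f_b^i)'(d_0)$. Convexity gives $f_b'(d)\ge f_b(d)/d$, so $P_i\ge d_i/d_0\ge1$. By the chain rule,
\[
d_n'=P_n\Bigl(d_0'+\sum_{i=0}^{n-1}\frac{\partial_bf_b(d_i)}{P_{i+1}}\Bigr),\qquad
|\partial_bf_b(d_i)|\le\frac{d_i^2}{4\bar d}\le\frac{d_{i+1}-d_i}{2\bar d}.
\]
The sum is therefore at most $1/2$ in absolute value, and the bracket exceeds $1$ for small $b$. Hence $d_n'\ge\hat d/d_0\to\infty$ along the sequence $b^{(n)}$. Since $\hat d'$ is bounded, the claim follows.

Now take $z(b)=H_b^l(y_c(b))$ with $l$ large, and let $M=l+1+n+m$. The only critical point in the first $M$ steps of this orbit is $y_c(b)$. So $\partial_sD=0$ and $\partial_s^2D\ne0$ at $z(b)$. The function
\[
D(z(b),b)=F_b^m\bigl(c_*+d_n(b)\bigr)-F_b^m\bigl(c_*+\hat d(b)\bigr)
\]
has a simple zero at $b^{(n)}$. Its derivative there equals $\partial_bD$, because $\partial_sD=0$.
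\end{proof}

\section{Transition to chaos}\label{sec:chaos}

\subsection{A homoclinic tangency in the limit system}

For $y>c_*$ let $\Sigma_y$ be a small disc transversal to $\Gamma_y$. The neighbouring separatrices foliate the unstable manifold of a normally hyperbolic segment of the axis. So $\Sigma_y$ has coordinates $(s,w)$, depending smoothly on $b$, in which $\Gamma_s$ meets it at $(s,0)$.

\begin{lemma}\label{lem:pass}
Let $\bar y$ be regular for $b=\bar b>0$, and let $\bar y'=F_{\bar b}(\bar y)$. For all small $\mu>0$, the flow of \eqref{eq:lim} followed by $T^j$ defines a map $\mathcal F_\mu$ from $\Sigma_{\bar y}$ to $\Sigma_{\bar y'}$. It is defined for $(s,w,b)$ in a neighbourhood of $(\bar y,0,\bar b)$ that does not depend on $\mu$. As $\mu\to0$, it converges, with all its derivatives in $(s,w,b)$, to a map
\[
(s,w)\mapsto\bigl(G(s,w,b),\,0\bigr),\qquad G(s,0,b)=F_b(s).
\]
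\end{lemma}

The proof is given in the Appendix.

\begin{prop}\label{prop:flow}
There are arbitrarily small $b,\mu>0$ for which system \eqref{eq:lim} has a $T$-invariant periodic orbit $\gamma$ with the following properties.
\begin{enumerate}
\item[(i)] Its multipliers satisfy $0<\lambda<1<\sigma$ and $\lambda\sigma<1$.
\item[(ii)] It has a transversal homoclinic orbit.
\item[(iii)] It has a quadratic homoclinic tangency, which unfolds generically with $b$.
\item[(iv)] Along the curve $b=B(\mu)$ on which this tangency persists, the ratio $\varrho=-\log\lambda/\log\sigma$ satisfies $d\varrho/d\mu\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\bar b=b^{(n)}$ from Proposition~\ref{prop:1d} and apply Lemma~\ref{lem:pass} to $\bar y=y_*(\bar b)$. For $b$ near $\bar b$ the limit map has the fixed point $(y_*(b),0)$, with eigenvalues $F_b'(y_*)<-1$ and $0$. Hence $\mathcal F_\mu$ has a hyperbolic fixed point nearby for all small $\mu$.

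Since $j=1$, the flow carries this point to its image under $T^{-1}$. Its orbit $\gamma$ is therefore periodic and $T$-invariant, with Poincar\'e map $\mathcal F_\mu^4$. The multipliers are nonzero fourth powers of real numbers. As $\mu\to0$ we have $\sigma\to F_b'(y_*)^4$ and $\lambda\to0$. This proves (i).

The local invariant manifolds of a hyperbolic fixed point depend continuously, in the $C^k$ topology, on the map and smoothly on its parameters. This does not require the map to be invertible \cite[Appendix~1]{PT93}. In a neighbourhood independent of $\mu$, they are therefore graphs
\[
w=w^u_\mu(s,b),\qquad s=s^s_\mu(w,b),
\]
which converge in $C^k$ as $\mu\to0$. The limits satisfy $w_0^u=0$ and $s_0^s(0,b)=y_*(b)$.

Take a homoclinic point $z$ of length $M$ from Proposition~\ref{prop:1d}, so close to $y_*$ that $(z,0)$ lies in this neighbourhood. Compose the $M$ maps that Lemma~\ref{lem:pass} provides along its orbit, beginning and ending on the disc $\Sigma_{y_*}$. For $s$ near $z$, let $(\hat s,\hat w)$ be the image of $(s,w^u_\mu(s,b))$, and put
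\[
D_\mu(s,b)=\hat s-s^s_\mu(\hat w,b).
\]
Then $D_\mu\to D$ in $C^k$. The invariant manifolds of $\gamma$ are $T$-invariant, so the zeros of $D_\mu$ are homoclinic orbits of $\gamma$, whichever powers of $T$ occur in the composition.

For the point from Proposition~\ref{prop:1d}(a), $D_\mu$ has a simple zero in $s$ for all $b$ near $\bar b$. This gives (ii).

For the point from Proposition~\ref{prop:1d}(b), the Jacobian of $(D,\partial_sD)$ with respect to $(s,b)$ is $-\partial_bD\,\partial_s^2D\ne0$. So the equations $D_\mu=\partial_sD_\mu=0$ have a locally unique solution for each small $\mu>0$. Its $b$-component $B(\mu)$ is smooth for $\mu>0$ and tends to $\bar b$ as $\mu\to0$. At this solution $\partial_s^2D_\mu\ne0$ and $\partial_bD_\mu\ne0$, which is (iii).

Along $b=B(\mu)$ the smooth function $\varrho$ tends to infinity as $\mu\to0$. Its derivative is therefore nonzero at some arbitrarily small $\mu$, which gives (iv).
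\end{proof}

\subsection{Stability to the splitting of clusters}

Divide $N$ oscillators into four clusters of sizes $p_1N,\dots,p_4N$. The states in which each cluster has a common phase $\phi_j$ form an invariant set, on which
\begin{equation}\label{eq:weights}
\dot\phi_j=\omega+\sum_{m=1}^4p_m\,g(\phi_j-\phi_m),\qquad j=1,\dots,4 .
\end{equation}
For $p=p^0:=(\frac14,\frac14,\frac14,\frac14)$ this is the system of four oscillators.

Near this set, the cluster means obey \eqref{eq:weights} up to terms that vanish with the vector $\delta$ of deviations from the means. If oscillator $n$ belongs to cluster $j$, then
\begin{equation}\label{eq:split}
\dot\delta_n=\Lambda_j\delta_n+O(\|\delta\|^2),\qquad \Lambda_j=\sum_{m=1}^4p_m\,g'(\phi_j-\phi_m).
\end{equation}
The rates $\Lambda_j$ depend on $N$ only through $p$.

Fix $b$ and $\mu$ as in Proposition~\ref{prop:flow}. For $p=p^0$ and small $\eps>0$, the orbit $\gamma$ persists, and it stays $T$-invariant by uniqueness. Denote time averages over it by $\langle\cdot\rangle$.

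\begin{lemma}\label{lem:split}
For $p=p^0$ and all small $\eps>0$, we have $\langle\Lambda_j\rangle<0$ for $j=1,\dots,4$.
\end{lemma}

\begin{proof}
The symmetry $T$ preserves $\gamma$ and permutes the $\Lambda_j$ cyclically, so the four averages are equal. With $Z_k=\frac14\sum_me^{ik\phi_m}$ we have
\[
\frac14\sum_j\Lambda_j=\frac1{16}\sum_{j,m}g'(\phi_j-\phi_m)=a_1|Z_1|^2+2a_2|Z_2|^2 .
\]
In the coordinates of Section~\ref{sec:sys},
\[
|Z_1|=\tfrac12\bigl|e^{iY}\sin V-i\sin U\bigr|,\qquad |Z_2|=\tfrac12\bigl|\cos2U-e^{2iY}\cos2V\bigr| .
\]
Since $2a_2=-\mu a_1/2$, it follows that
\[
\langle\Lambda_j\rangle=a_1\eps^2\Bigl(\tfrac14\langle u^2+v^2\rangle_0-\tfrac\mu2\langle c^2\rangle_0+O(\eps)\Bigr),
\]
where $\langle\cdot\rangle_0$ is the average over $\gamma$ in the limit system. That system satisfies
\[
\tfrac12\tfrac{d}{dt}(u^2+v^2+c^2)=\mu c^2-(u^2+v^2),
\]
so $\langle u^2+v^2\rangle_0=\mu\langle c^2\rangle_0$, and this number is positive. Therefore
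\[
\langle\Lambda_j\rangle=a_1\eps^2\bigl(-\tfrac\mu4\langle c^2\rangle_0+O(\eps)\bigr)<0. \qedhere
\]
\end{proof}

\subsection{Emergence of horseshoes and chaotic attractors}

We use the following result \cite[Theorem~9]{WY01}. It concerns only a neighbourhood of the saddle and of the orbit of tangency, so it applies to Poincar\'e maps of flows (compare \cite{Cab26}).

\begin{WY}
Let a $C^\infty$ one-parameter family of surface diffeomorphisms generically unfold a quadratic homoclinic tangency of a saddle fixed point. Suppose that at the tangency the multipliers satisfy $0<\lambda<1<\sigma$, $\lambda\sigma<1$, and the non-resonance conditions of Sternberg's linearization theorem. Then for every large $n$ there is a parameter set of positive measure for which the $n$-th iterate has a trapping region whose attractor carries an ergodic SRB measure with a positive Lyapunov exponent.
\end{WY}

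The non-resonance conditions hold if $\log\lambda/\log\sigma$ is irrational. The trapping regions are the usual return boxes near the tangency \cite[Ch.~3]{PT93}, and the parameter sets converge to the tangency value as $n\to\infty$. Of the $n$ iterates of a box, all but a bounded number lie in any prescribed neighbourhood of the saddle.

\begin{proof}[Proof of the Main Theorem]
Fix $b$ and $\mu$ from Proposition~\ref{prop:flow}. Properties (i)--(iv) persist under small smooth perturbations of the family. So we can fix a small $\eps>0$ for which the system of four oscillators has these properties, with a slightly shifted tangency value of $b$, and for which Lemma~\ref{lem:split} holds.

With $\eps$ fixed, system \eqref{eq:weights} depends smoothly on $p$. Hence there are a box $\mathcal U=I_b\times I_\mu\times I_\eps$ and a neighbourhood $\mathcal P$ of $p^0$ such that the following holds on $\mathcal U\times\mathcal P$ for the reduced system of \eqref{eq:weights}.
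\begin{itemize}
\item The orbit $\gamma$ persists, satisfies (i) and (ii), and has $\langle\Lambda_j\rangle<0$ for all $j$.
\item The tangency (iii) occurs on a smooth surface $b=B(\mu,\eps,p)\in I_b$.
\item On this surface $\partial\varrho/\partial\mu\ne0$.
\end{itemize}
We regard $\mathcal U$ as a set of parameters $(\alpha,\beta,r)$ by means of \eqref{eq:par}. Since $b$, $\mu$ and $\eps$ can be arbitrarily small, it can be placed as the theorem claims.

If $4$ divides $N$, we take $p=p^0$. For any other $N$ we take clusters of sizes $\lfloor N/4\rfloor$ and $\lceil N/4\rceil$. Then $|p_j-\frac14|<1/N$, so $p\in\mathcal P$ for all $N$ beyond some $N_0$. Part 1 now follows from (ii) and the Smale--Birkhoff theorem.

For Part 2, fix $p$. For each $\eps\in I_\eps$, the ratio $\varrho$ at the tangency is irrational for all but countably many $\mu\in I_\mu$. For every such pair $(\mu,\eps)$ we apply the theorem of Wang and Young to the Poincar\'e map of $\gamma$, with $b$ as the parameter. For each large $n$ this gives a set of values $b\in I_b$ of positive length, with a trapping region $Q$ and an attractor $A$ in the three-dimensional space of cluster states. The return map to $Q$ contracts area for large $n$, since $\lambda\sigma<1$. So its second Lyapunov exponent is negative.

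It remains to show that $A$ attracts in the full phase space. There are $\tau>0$ and a neighbourhood of $\gamma$ in which each revolution contributes at most $-\tau$ to $\int\Lambda_j\,dt$, for every $j$. An orbit that starts in $Q$ makes $n-O(1)$ revolutions in this neighbourhood before it returns, and it spends a bounded time elsewhere. For large $n$ we therefore have
\begin{equation}\label{eq:contr}
\int\Lambda_j\,dt\le-1,\qquad j=1,\dots,4,
\end{equation}
over every return to $Q$. We keep only such $n$.

By \eqref{eq:split} and \eqref{eq:contr}, for a small enough $\delta_0>0$ the return map of the full reduced system sends $Q\times\{\|\delta\|\le\delta_0\}$ into its interior and uniformly contracts $\|\delta\|$. Its maximal invariant set there lies in $\{\delta=0\}$ and thus coincides with $A$. Hence $A$ is asymptotically stable in the full space. By \eqref{eq:contr}, the $N-4$ additional Lyapunov exponents are negative. The unstable manifolds are then the same as in the cluster space, so the measure is still an SRB measure. The suspension of $A$ is a chaotic attractor.

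Let $\mathcal A_N$ be the set of all parameters obtained in this way. It meets almost every segment $I_b\times\{(\mu,\eps)\}$ in a set of positive length. By Fubini's theorem it is not a null set, which proves Part 2.

Finally, the construction of $\mathcal A_N$, including condition \eqref{eq:contr}, depends on $N$ only through $p$. For all $N$ divisible by $4$ we have $p=p^0$, which proves Part 3.
\end{proof}

\section{Conclusion}

Four oscillators and two harmonics suffice for chaotic attractors. The same coupling functions produce attracting chaos in arbitrarily large ensembles, because the symmetric periodic orbit that organizes the chaos is stable to the splitting of clusters.

The result has some limits. It is asymptotic, and it does not certify the particular attractors computed in \cite{AGO23}. Those attractors do lie in the same octant of parameters: their example $r=1$, $\alpha=-2.774$, $\beta=-1.696$ corresponds to $(b,\mu,\eps)\approx(0.39,0.54,0.24)$. Our attractors are of H\'enon type, and we do not claim the robustness that \cite{KKST24a} obtains with a fourth harmonic. We have no explicit value of $N_0$, so the finitely many $N<N_0$ that are not divisible by four remain uncovered. A single coupling function gives horseshoes for all large $N$, but whether one function gives chaotic attractors for all large $N$ is still open.

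\section*{Appendix. The passage along the axis}

We prove Lemma~\ref{lem:pass}. A quadratic tangency requires convergence of second derivatives and of derivatives in $b$. To obtain them all at once, we solve a boundary value problem in the manner of Shilnikov \cite[Ch.~2]{SSTC98}, with complex data, and then apply Vitali's theorem.

\paragraph{Step 1. The reference orbit.}
Put $\bar x=|L_{\bar b}(\bar y)|$, so that $\bar b<\bar x<c_*<\bar y'=E_{\bar b}(\bar x)$. Define
\[
S=\log\frac{\bar y'}{\bar x},\qquad t_1=\frac1\mu\log\frac{c_*}{\bar x},\qquad t_2=\frac S\mu,
\]
\[
\bar c(t)=\bar xe^{\mu t},\qquad \bar\vartheta(t)=\vartheta_{\bar b}(\bar c(t)),\qquad \bar\kappa(t)=\kappa_{\bar b}(\bar c(t)).
\]
The function $\bar\kappa$ is positive and increasing, depends on $t$ only through $\mu t$, and equals $1$ at $t_1$. Hence there is $\nu>0$, independent of $\mu$, such that
\begin{equation}\label{eq:avg}
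\int_0^t(\bar\kappa-1)\le-2\nu t\quad(0\le t\le t_1),\qquad
\int_t^{t_2}(\bar\kappa-1)\ge2\nu(t_2-t)\quad(t_1\le t\le t_2).
\end{equation}
All constants below are independent of $\mu$.

\paragraph{Step 2. The boundary value problem.}
We keep the interval $[0,t_2]$ fixed and multiply the vector field \eqref{eq:polar} by a factor $\zeta$ close to $1$, which adjusts the flight time. Let the complex data $\xi=(\vartheta^0,c^0,b,\zeta)$ range over the polydisc of radius $\delta'\le\delta$ around $(\bar\vartheta(0),\bar x,\bar b,1)$. Let $c(\cdot)$ range over the ball of radius $\delta$ around $\bar c$ in $C([0,t_2],\mathbb C)$. Assume $\mu\le\delta$.

Given $c$ and $\xi$, solve
\[
\dot\vartheta=-\zeta(b+c\sin2\vartheta),\qquad \vartheta(0)=\vartheta^0 .
\]
While it is bounded by $1$, the difference $e=\vartheta-\bar\vartheta$ satisfies
\begin{equation}\label{eq:angle}
\dot e=-2\bar\kappa e+O(\delta+|e|^2).
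\end{equation}
Since $\bar\kappa\ge\bar\kappa(0)>0$, for small $\delta$ the solution exists on $[0,t_2]$ and $|e|=O(\delta)$ there. Consequently
\[
q:=\zeta(c\cos2\vartheta-1)=\bar\kappa-1+O(\delta).
\]
Fix $\delta$ so small that this error is at most $\nu$.

For a small $\eta>0$ define
\[
\rho(t)=\eta\exp\int_0^tq\quad(t\le t_1),\qquad \rho(t)=\eta\exp\Bigl(-\int_t^{t_2}q\Bigr)\quad(t>t_1).
\]
By \eqref{eq:avg},
\begin{equation}\label{eq:rho}
|\rho(t)|\le\eta e^{-\nu t}\quad(t\le t_1),\qquad |\rho(t)|\le\eta e^{-\nu(t_2-t)}\quad(t>t_1).
\end{equation}
Finally, put
\begin{equation}\label{eq:K}
(\mathcal Kc)(t)=c^0e^{\zeta\mu t}-\zeta\int_0^te^{\zeta\mu(t-t')}\rho^2(t')\cos2\vartheta(t')\,dt' .
\end{equation}

The operator $\mathcal K$ is holomorphic in $(c,\xi)$. Its first term differs from $\bar c$ by $O(\delta')$, and its second term is $O(\eta^2)$ by \eqref{eq:rho}. By Cauchy's estimate, its derivative in $c$ is $O(\eta^2/\delta)$ on the closed ball of radius $\delta/2$. Choose $\delta'$, and then $\eta$, so small that $\mathcal K$ is a uniform contraction of this ball into itself. The fixed point is holomorphic in $\xi$, and it is real for real $\xi$.

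At the fixed point, the three functions
\[
\vartheta(t_2),\qquad c(t_2),\qquad \Delta_\mu=\frac1{t_2}\int_0^{t_2}q\,dt
\]
are holomorphic in $\xi$ and bounded uniformly in $\mu$. Suppose $\xi$ is real and $\Delta_\mu=0$. Then $\rho$ is continuous at $t_1$, and we have a true orbit of \eqref{eq:polar}. It starts at $(\eta,\vartheta^0,c^0)$, runs inside the cylinder $\rho<\eta$, and leaves it transversally at $(\eta,\vartheta(t_2),c(t_2))$.

\paragraph{Step 3. The limit $\mu\to0$.}
Let $\xi$ be real. On bounded time intervals the solution converges to the orbit of the system with $\mu=0$ through $(\eta,\vartheta^0,c^0)$. By \eqref{eq:rho}, this orbit ends at a point $(0,0,x)$ of the axis, where $x=x(\vartheta^0,c^0,b)$.

By \eqref{eq:rho} and \eqref{eq:K}, we have $c(t)=xe^{\zeta\mu t}+o(1)$ uniformly for $\mu^{-1/2}\le t\le t_2-\mu^{-1/2}$. The contraction that underlies \eqref{eq:angle} then gives $\vartheta(t)=\vartheta_b(c(t))+o(1)$ for $2\mu^{-1/2}\le t\le t_2-\mu^{-1/2}$. Therefore
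\[
\Delta_\mu\to\Delta_0=\frac\zeta S\int_0^S\bigl(\kappa_b(xe^{\zeta\tau})-1\bigr)d\tau=\frac1S\bigl[\Phi_b(xe^{\zeta S})-\Phi_b(x)\bigr].
\]

Now shift time by $t_2$. Any limit of the shifted solutions solves the system with $\mu=0$ for $t\le0$. By \eqref{eq:rho} and \eqref{eq:K}, it tends to $(0,0,xe^{\zeta S})$ as $t\to-\infty$. It has $u>0$, since $\vartheta$ is close to $\bar\vartheta$. So it is the separatrix $\Gamma_{xe^{\zeta S}}$, and $(\vartheta(t_2),c(t_2))$ converges to the first intersection of this separatrix with $\rho=\eta$.

The three functions of Step 2 are uniformly bounded and converge at all real points of the polydisc. By Vitali's theorem they converge locally uniformly in the polydisc, together with all their derivatives.

\paragraph{Step 4. The transition map.}
Since $\bar y$ is regular, for small $\eta$ the orbit $T^j\Gamma_{\bar y}$ enters the cylinder $\rho<\eta$ transversally at a point $(\vartheta^0,c^0)$ within $\delta'/2$ of $(\bar\vartheta(0),\bar x)$. We include this requirement in the choice of $\eta$. At this point, with $b=\bar b$ and $\zeta=1$, we have
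\[
x=\bar x,\qquad \Delta_0=0,\qquad \partial_\zeta\Delta_0=\kappa_{\bar b}(\bar y')-1>0 .
\]
By the implicit function theorem, the equation $\Delta_\mu=0$ has a solution $\zeta_\mu(\vartheta^0,c^0,b)$ in a neighbourhood independent of $\mu$. This solution converges with all derivatives, and its limit satisfies $xe^{\zeta S}=E_b(x)$ by \eqref{eq:E}.

Hence the map from entry into the cylinder to exit from it converges with all derivatives. Its limit sends $(\vartheta^0,c^0)$ to the point of $\Gamma_{E_b(x)}$ on $\rho=\eta$.

The remaining two maps, from $T^j\Sigma_{\bar y}$ to the entry and from the exit to $\Sigma_{\bar y'}$, involve bounded flight times and are smooth in $\mu$ up to $\mu=0$. The composition of the three maps therefore converges to $(s,w)\mapsto(E_b(x),0)$, where $x$ is the end of the orbit of $T^j(s,w)$ at $\mu=0$. For $w=0$ this orbit is $T^j\Gamma_s$, so $x=|L_b(s)|$ and $E_b(x)=F_b(s)$. This proves Lemma~\ref{lem:pass}. \qed

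\end{document}
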